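# Counting saddles in spiked-tensor models: validity and failure of the replica symmetric Kac–Rice formula

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ros, Ben Arous, Biroli and Cammarota proposed a replica symmetric formula for the quenched complexity of the generalized spiked-tensor model at fixed energy and latitude. We study it rigorously, with emphasis on saddles of extensive index. We prove that the formula is an upper bound at every energy, and that the bound is strict when an explicit replicon factor is negative. For every tensor order $p\ge3$ this happens on an open set of parameters, arbitrarily close to the trivialization transition. In part of that set the formula predicts exponentially many saddles where there are none. Conversely, under a one-variable condition, which holds for saddles of every index density near the equator, the formula equals the $n\to0$ limit of the moments.

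## I. Introduction

The stationary points of a random function in high dimension give a first description of its geometry. Their average number follows from the Kac–Rice formula, but rare samples may dominate this average. One then needs the quenched complexity, which is much harder to compute.

In physics this is done with replicas. After the work of Cavagna, Garrahan and Giardina on the $p$-spin model in a field [2], Ros, Ben Arous, Biroli and Cammarota introduced the replicated Kac–Rice method [1]. Their main result is a replica symmetric (RS) formula for the generalized spiked-tensor model. They expected it to be accurate because the statics has only one step of replica symmetry breaking. Kent-Dobias and Kurchan later gave a hierarchical ansatz [3]. With it, Kent-Dobias predicted that saddles can break replica symmetry in some mixed models without a signal, even when the statics is simple [4]. This is the closest precursor of what we find. For a recent stability analysis in a non-gradient model, see [5].

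In mathematics, annealed complexities are known for the pure and spiked models [6–8], and second moments show that they are typical in the pure model [9,10]. These results do not decide whether the formula of [1] is correct.

We prove that it is an upper bound, that it is sharp in an explicit region, and that it is false in another region for every $p\ge3$. The covariance in this problem is not convex, so Guerra's interpolation [11] does not apply directly. We adapt Mourrat's Hamilton–Jacobi inequality for non-convex models [12] to the Kac–Rice integral, using ideas of Panchenko [13,14], and we construct explicit subsolutions. The strict inequality is an analogue of Toninelli's theorem on the de Almeida–Thouless line [15]. The lower bound is a conditional second moment computation in the spirit of [9,16].

Sections II and III contain the model and the results. Section IV treats the RS saddle point, and Section V the interpolation. The theorems are proved in Sections VI–IX.

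## II. Definition of the model

Let $p\ge3$ and $s=p-1$. Let $H$ be the centered Gaussian polynomial on $\mathbb R^N$ with $\mathbb EH(x)H(x')=(x\cdot x')^p/(pN)$, and write $F(x)=\nabla H(x)=Tx^{\otimes s}$. On the unit sphere, the energy density of [1] is
$$-\sqrt{p/2}\,H(x)-rf(x\cdot v),$$
where $|v|=1$ and $f\in C^3$. The spiked tensor corresponds to $f(m)=m^p/p$.

A stationary point with latitude $x\cdot v=m$ and energy density $\epsilon$ satisfies $F(x)+hv=\mu x$, where
$$h=\sqrt{2/p}\,rf'(m),\qquad \mu_0=-\sqrt{2p}\,(\epsilon+rf(m)),\qquad \mu=\mu_0+hm .$$
We use $(m,h,\mu)$ as parameters and assume $0<|m|<1$.

Up to a rank-one term and a constant factor, the Hessian is a GOE matrix with spectrum $[-2\sqrt s,2\sqrt s]$, shifted by $-\mu$. The threshold is at $\mu=2\sqrt s$, and $|\mu|<2\sqrt s$ describes saddles of extensive index. Let $\Omega(\mu)$ be the integral of $\log|\cdot-\mu|$ against this semicircle law. For saddles, $1+2\Omega(\mu)=\log s+\mu^2/(2s)$.

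Let $\mathcal N(\eta)$ count the stationary points whose latitude and energy density are within $\eta$ of $m$ and $\epsilon$. Taking limits in the order used by the replica method, we define
$$\Sigma=\lim_{\eta\downarrow0}\,\lim_{n\downarrow0}\,\limsup_{N\to\infty}\frac1{nN}\log\mathbb E\,\mathcal N(\eta)^n .$$
By Markov's inequality, if $a>\Sigma$ and $\eta$ is small, then $\mathcal N(\eta)\le e^{Na}$ outside an event of exponentially small probability. Upper bounds on $\Sigma$ therefore bound the typical count, and $\Sigma<0$ means that the window is empty.

## III. Summary of results

For an overlap $q\in(0,1)$, put
$$\delta=1-q,\qquad \kappa=\frac1{1-q^s},\qquad \Lambda=s\kappa\delta,\qquad \lambda=q^{s-1}\Lambda<1 .$$
In our notation, the formula of [1] is the value at a saddle point in $q$ of
$$2\Sigma_{\rm RS}(q)=1+2\Omega(\mu)+\log(\kappa\delta)+\frac{q-m^2}\delta-\kappa(q^s+h^2)+\frac{s(1-q^{s-1})\mu_0^2-2p(1-q^s)\mu_0\mu+p(1-q^p)\mu^2}{p\,[(1-q^s)^2+sq^{s-1}\delta^2]} .\tag1$$
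Call $q\in(m^2,1)$ *admissible* if
$$\theta:=\frac{\kappa\delta\lambda q^s}{q-m^2}\le1 .$$
Admissible values exist whenever $m^2<(p-2)/(p-1)$. Section IV shows that every stationary point of (1) with a positive definite overlap matrix is admissible.

**Theorem 1.** For all $h,\mu$ and every admissible $q$, we have $\Sigma\le\Sigma_{\rm RS}(q)$.

Define $A,B,D$ by
$$\mu\sqrt{\kappa\delta}=B+\Lambda A,\qquad hm\sqrt{\kappa\delta}=q\Big(A-\frac{\lambda B}s\Big),\qquad D=\kappa(q^s+h^2)-\frac{qA^2}\delta .\tag2$$
The replicon factor is
$$\mathcal R=\frac{1-\lambda}{1+\lambda}\,\Theta-\frac{(s-1)\delta\lambda}qD,\qquad \Theta=(1+\lambda)^2-\lambda(A+B)^2 .$$

**Theorem 2.** If $\Sigma_{\rm RS}'(q)=0$, $D>0$, $\theta<1$ and $\mathcal R<0$, then $\Sigma<\Sigma_{\rm RS}(q)$.

The trivialization point of [1] is $m^2=(p-2)/(p-1)$, $h^2=p-2$, $\mu=2\sqrt s$, with $m,h>0$.

**Theorem 3.** For every $p\ge3$ there is a nonempty open set of parameters with $|\mu|<2\sqrt s$, accumulating at the trivialization point, with the following properties. The function $\Sigma_{\rm RS}$ has exactly one admissible stationary point $q_*$, which minimizes it over all admissible $q$, and
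$$\Sigma_{\rm RS}(q_*)>\max(\Sigma,0).$$
On a nonempty open subset, moreover, $\Sigma<0$.

For the converse, let $\tau(u)=\kappa[(q+\delta u)^s-q^s]=\sum_{j=1}^s\tau_ju^j$. Thus $\tau(1)=1$, $\tau_1=\lambda$ and $\tau'(1)=\Lambda$. Set
$$G(u)=\sum_{j=1}^s\frac{\tau_j(B+jA)^2}{j+1}u^{j+1}+D(\tau-\lambda u),\qquad \hat G(u)=G(u)-\frac{(1-u^2)(B\tau+Au\tau')^2}{1-u\tau+(1-u^2)\tau'},$$
$$\Psi(u)=\frac12\log\frac{1-u^2}{1-\tau^2}+\frac{G(1)\hat G(u)}{G(1)+\hat G(u)} .$$

**Theorem 4.** Suppose that $\Sigma_{\rm RS}'(q)=0$, that $D$, $\mathcal R$ and $\Sigma_{\rm RS}(q)$ are positive, and that $\Psi\le0$ on $[0,1)$. Then $\Sigma=\Sigma_{\rm RS}(q)$. For each $p\ge3$ and $|\mu|<2\sqrt s$, such a $q$ exists whenever $|m|$ and $|h|$ are small enough.

## IV. The saddle point and its stability

The terms of (1) that are quadratic in $(h,\mu_0,\mu)$, apart from $\Omega$, form the stationary value over $(\alpha,\beta,\gamma)$ of
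$$p(1-q^p)\alpha^2+2p(1-q^s)\alpha\beta+s(1-q^{s-1})\beta^2+\gamma^2/\kappa-2\mu_0\alpha-2\mu\beta+2h\gamma .\tag3$$
The stationary point is
$$p\alpha=\sqrt{\kappa/\delta}\,(B+sA),\qquad \beta=-q\sqrt{\kappa/\delta}\,A,\qquad \gamma=-\kappa h .\tag4$$
With $V=q^s\sqrt{\kappa\delta}\,B$, equation (2) and differentiation of (3) give
$$\frac D\kappa=q^s+h^2-\frac{(hm+V)^2}q,\qquad 2\delta^2\Sigma_{\rm RS}'=q-m^2-\frac{V^2}{q^s}-\delta\lambda D .\tag5$$
We also have
$$1-\frac{\mu^2}{4s}=1-AB-\frac{(B-\Lambda A)^2}{4\Lambda} .\tag6$$

Assume now that $\Sigma_{\rm RS}'(q)=0$. Eliminating $h$ and $m$ between (2) and (5) gives
$$\frac{\delta D}q\Big[1-\lambda A^2-\frac\lambda s(B^2-\lambda)-\frac{\lambda\delta D}q\Big]=\frac\lambda s(1-AB)^2 .\tag7$$
Substitution in (1) gives
$$2\Sigma_{\rm RS}=1+2\Omega+\log(\kappa\delta)-G(1),\qquad G(1)=\frac{\Lambda\mu^2}{s(1+\Lambda)}+(B-A)^2\Big(\int_0^1\!\tau-\frac1{1+\Lambda}\Big)+(1-\lambda)D .\tag8$$
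If $D>0$, then $q>m^2$. Inserting the Cauchy–Schwarz inequality
$$(hm+V)^2\le q\Big(h^2+\frac{V^2}{q-m^2}\Big)\tag9$$
in (5) yields $D\ge\theta D$, so $q$ is admissible.

The order parameter is naturally a $2\times2$ matrix. Define
$$\Xi(Q)=Q_{11}^sQ_{22}+sQ_{11}^{s-1}Q_{12}Q_{21}=\langle\mathsf w,Q^{\otimes p}\mathsf w\rangle,$$
where $\mathsf w$ is the normalized symmetrization of $e_2\otimes e_1^{\otimes s}$. By the tensor formula, all derivatives of $\Xi$ at positive semidefinite matrices, in positive semidefinite directions, are nonnegative. We call this property *monotonicity*.

With $S=\begin{pmatrix}1&\alpha\\0&1\end{pmatrix}$, put
$$Q_*=S^{\sf T}\begin{pmatrix}q&\beta\\\beta&\kappa^2(q^s+h^2)\end{pmatrix}S,\qquad Q_v=S^{\sf T}\begin{pmatrix}m^2&m\gamma\\m\gamma&\gamma^2\end{pmatrix}S,\qquad \Delta=S^{\sf T}\begin{pmatrix}\delta&0\\0&-\kappa\end{pmatrix}S .$$
Then $\det Q_*=q\kappa D$, and the saddle point equations read
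$$Q_*=Q_v+\Delta\nabla\Xi(Q_*)\Delta .\tag{10}$$
Their linearization is $\mathcal LU=\Delta(\Xi''(Q_*)U)\Delta$. Write $E_{ii}=e_ie_i^{\sf T}$. In the frame where $\Delta={\rm diag}(1,-1)$,
$$\mathcal LU=\lambda JUJ^{\sf T}+2\tau_2D\,U_{11}E_{11},\qquad J=\begin{pmatrix}A+B&1\\-1&0\end{pmatrix}.$$
For $D>0$ this shows that $\mathcal L^2U\succ0$ for every nonzero $U\succeq0$. Moreover,
$$\frac{\det(1-t\mathcal L)}{(1+t\lambda)(1-t^2\lambda^2)}=1-\frac{t\lambda(A+B)^2}{(1+t\lambda)^2}-\frac{2t\tau_2D}{1-t^2\lambda^2} .$$
The right side decreases on $[0,1]$ and equals $\mathcal R/(1-\lambda^2)$ at $t=1$. By the Perron–Frobenius theorem, $1-{\rm spr}(\mathcal L)$ has the sign of $\mathcal R$, where ${\rm spr}$ denotes the spectral radius.

## V. Interpolating the Kac–Rice integral

### A. The interpolating system

On the parallel $x=mv+z$, where $z\perp v$ and $|z|^2=\ell:=1-m^2$, fix a vector $b(x)=az+b_0v$. Let $R=b\cdot x$, and let $P_x$ project onto $\{x,v\}^\perp$.

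The parameters of the interpolation are $t\ge0$ and symmetric $2\times2$ matrices $0\preceq K\preceq M$, subject to
$$\nu=1-t-M_{22}-K_{22}>0 .$$
Take independent $N\times2$ Gaussian matrices $g^0,g^1,g^2,\dots$. The rows of $g^0$ have covariance $(M-K)/N$, and those of the others have covariance $2K/N$. For a label $i\ge1$, let $g_1,g_2$ be the columns of $g=g^0+g^i$, and set
$$\mathcal F=\sqrt t\,F(x)+g_2,\qquad \mathcal E=b\cdot\mathcal F+x\cdot g_1,\qquad \mathcal W_i(x)=\frac{e^{N\mathcal E}}{\mathbb Ee^{N\mathcal E}}\,\frac{e^{-N|P_x\mathcal F|^2/(2\nu)}}{\nu^{(N-2)/2}} .$$
Let $Z_i$ be the uniform average of $\mathcal W_i$ over the parallel. With Poisson–Dirichlet weights $\pi_i$ of parameter $1/2$, define
$$Z=\sum_i\pi_iZ_i,\qquad \Phi_N(t,M,K)=-\frac2N\mathbb E\log Z,$$
and write $\langle\cdot\rangle$ for the Gibbs average over $(x,i)$. We omit $K$ when it is zero.

We use three standard facts [17, Ch. 2], valid conditionally on the disorder shared by all labels:

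- The mean of $\log Z$ is $2\log\mathbb EZ_1^{1/2}$, and its variance is bounded by a constant.
- Two replicas have the same label with probability $1/2$.
- Distinct sampled labels carry independent disorder, with law tilted by $Z_i^{1/2}$.

Put $\hat x=b-P_x\mathcal F/\nu$ and $X=(x,\hat x)$, and let $Q^{12}=(X^1)^{\sf T}X^2$ for two replicas. The injective norm $\|T\|$ and the sampled $|g|$ are bounded, up to Gaussian tails at speed $N$. Hence so is $|\hat x|$, locally uniformly in the parameters.

Since $\mathcal E$ and $P_x\mathcal F$ are independent, $\mathcal W_i(x)$ is a martingale when Gaussian disorder is added and $\nu$ is lowered by its variance. Itô's formula gives
$$\partial_t\Phi_N=\mathbb E\langle\Xi(Q^{12})\rangle,\qquad \nabla_M\Phi_N=\frac{Q^++Q^-}2,\qquad \nabla_K\Phi_N=\frac{Q^+-Q^-}2 .\tag{11}$$
Here $Q^+$ and $Q^-$ are the means of $Q^{12}$ given equal and distinct labels.

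Let $\langle X\rangle_i$ be the Gibbs mean within label $i$. The matrix $Q^+-Q^-$ is the expected covariance of $\langle X\rangle_i$ under the tilted law. Hence $\Phi_N$ increases with $K$. By (11), the functions $\Phi_N$ are locally equi-Lipschitz. Below, $\Phi$ denotes any subsequential limit. No constant will depend on the subsequence.

### B. From stationary points to the free energy

**Lemma 1.** For every $b$ and $t<1$,
$$2\Sigma\le S_0-\liminf_N\Phi_N(t,0),\qquad S_0=1+2\Omega+\log\ell+|b|^2+sR^2-2\mu R+2hb_0 .$$
At fixed $(t,a,b_0)$, this bound is continuous in $(m,h,\mu)$.

*Proof.* Fix $\eta'>0$ and take $\eta$ much smaller. Normalize the Hessian as that of $H$, and discard the points where its determinant exceeds $e^{N(\Omega+\eta')}$ in modulus. Lipschitz spectral statistics of the GOE concentrate at speed $N^2$ [18]. By Kac–Rice, the expected number of discarded points is therefore at most $e^{-c_0N^2}$.

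Write $H=\sqrt t\,H_0+\sqrt{1-t}\,H_1$, and apply Kac–Rice to $H_1$ at fixed $H_0$. The density of $P_xF$ at zero gives the last factor of $\mathcal W$, built from $H_0$.

At a counted point, the two remaining components of $F$ are within $O(\eta)$ of $\mu x-hv$. By exponential tilting, their density there is at most
$$CN\,e^{-N(\mu R-hb_0-C\eta)}\,\mathbb E_{H_1}e^{Nb\cdot F}.$$
Since $N\,{\rm Var}(b\cdot F)=|b|^2+sR^2$, this gives the first factor of $\mathcal W$ and the last four terms of $S_0$. The volume and the Gaussian normalization contribute $(e\ell)^{N/2}$.

On the event that the tensor of $H_0$ has norm at most $C$, the function $N^{-1}\log\mathcal W$ is Lipschitz in the latitude. This gives the stated continuity. It also bounds the conditional mean count by $e^{N(S_0/2+2\eta')}Z$.

On the same convex event, $\log Z$ is $C\sqrt N$-Lipschitz in the standard Gaussian couplings. Concentration and Markov's inequality show that $\mathbb P(\mathcal N>e^{Na'})$ is exponentially small whenever $2a'$ exceeds the claimed bound and $\eta'$ is small. Finally,
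$$\mathbb E\mathcal N^n\le e^{nNa'}+(\mathbb E\mathcal N)^n\,\mathbb P(\mathcal N>e^{Na'})^{1-n},$$
and $\mathbb E\mathcal N\le e^{CN}$. Let $n\downarrow0$. ∎

### C. The Hamilton–Jacobi inequality

**Lemma 2.** Let $\varphi$ be smooth, and suppose that $\Phi-\varphi$ has a local minimum, relative to the parameter domain, at a point with $t>0$. Then there are matrices $0\preceq U\preceq\bar Q$ with $\bar Q_{11}\le1$ such that
$$\partial_t\varphi\ge\Xi(\bar Q)+\tfrac12\Xi''(\bar Q)[U,U],\qquad \bar Q\succeq\nabla_M\varphi,\qquad \bar Q+U\succeq\nabla_M\varphi+\nabla_K\varphi .$$
If $M-K\succ0$, then $\bar Q=\nabla_M\varphi$. For the restriction to $K=0$, the first two inequalities hold with $U=0$, and $|\bar Q|$ is bounded in terms of $\nu$ and $b$ only.

The proof is in the Appendix.

## VI. The upper bound

### A. A family of exact solutions

In this section $K=0$, and $q$ and $\alpha$ are free variables. Put
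$$c=q-m^2,\qquad \chi=tq^s+M_{22},\qquad \chi'=tsq^{s-1},\qquad \rho=R-\alpha\delta .$$
We extend the earlier notation by $\kappa=1/(1-\chi)$, $\lambda=\kappa\delta\chi'$ and $\theta=\kappa\delta\lambda\chi/c$. Consider
$$qM_{11}+2\rho M_{12}+\chi'\rho^2+\chi(|b|^2-\alpha^2\delta+\kappa)+\frac{\ell(\alpha-a)^2}\kappa-\frac c\delta-\log\frac{\kappa\delta}\ell .\tag{12}$$
The coefficient of $\alpha^2$ is $C_0+\delta^2\chi'$, where $C_0=\ell-(\ell+\delta)\chi$. For $C_0>0$, let $\phi_q(t,M)$ be the minimum of (12) over $\alpha$. Then
$$\nabla_M\phi_q=Q=\begin{pmatrix}q&\rho\\\rho&d\end{pmatrix},\qquad d=\kappa^2\chi+|b|^2-\alpha^2\delta-\ell(\alpha-a)^2,\qquad \partial_t\phi_q=\Xi(Q).$$

At $t=0$ we have $\Phi\ge\phi_q$. To see this, use $|P_xg_2|^2=M_{22}-(z\cdot g_2)^2/\ell+o(1)$, which gives
$$\frac2N\log\mathcal W=\max_\alpha\Big[2z\cdot(g_1+\alpha g_2)-\frac{\ell(\alpha-a)^2}\kappa\Big]+\log\kappa-M_{11}-2RM_{12}-(|b|^2+\kappa)M_{22}+o(1).$$
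Apply Laplace's method to the projection $y$ of $z$ on the span of $g_1,g_2$, together with
$$2y\cdot(g_1+\alpha g_2)+\log\Big(1-\frac{|y|^2}\ell\Big)\le\delta|g_1+\alpha g_2|^2+\frac c\delta+\log\frac\delta\ell .\tag{13}$$
The resulting bound is $-\phi_q$. Equality holds in (13) exactly when $y=\delta(g_1+\alpha g_2)$ and $|y|^2=c$.

To continue this bound in $t$ we need $Q\succeq0$, which can fail. The next two steps show that it holds at an optimal $q$, provided that we optimize only over $\theta\le1$.

### B. Positivity of the gradient

Let $\tilde M=M+t\nabla\Xi(Q)$, and put
$$y_1=\tilde M_{11}+2\alpha\tilde M_{12}+\alpha^2\chi,\qquad y_2=\tilde M_{12}+\alpha\chi .$$
Differentiating (12) gives $\ell(\alpha-a)=\kappa\delta y_2$ and $\partial_q\phi_q=y_1-c/\delta^2$. The first relation implies
$$Q=\begin{pmatrix}m^2&mb_0\\mb_0&b_0^2\end{pmatrix}+S^{\sf T}\begin{pmatrix}c&-\kappa\delta y_2\\-\kappa\delta y_2&\kappa^2\chi\end{pmatrix}S .$$
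Hence $Q-d_1E_{22}\succeq0$ for $d_1=\kappa^2(\chi-\delta^2y_2^2/c)$. By monotonicity,
$$\tilde M-\chi'd_1E_{11}=M+t\nabla\Xi(Q-d_1E_{22})\succeq0 .$$
It follows that $\chi(y_1-\chi'd_1)\ge y_2^2$, that is,
$$\frac{\kappa^2\delta^2\chi}c\,\partial_q\phi_q\ge(\theta-1)d_1 .\tag{14}$$

### C. Increasing $q$ preserves the constraint

**Lemma 3.** If $t>0$, $C_0>0$ and $\theta=1$, then $\partial_q\theta<0$.

*Proof.* Put $\omega=(s-1)\delta/(2q)$. At $\theta=1$ we have $\chi'/\chi=\lambda^2/c$, so
$$\delta\,\partial_q\log\theta=2\omega-2(1-\lambda)-(1-\lambda^2)\,\delta/c .$$
Since $1-\chi\ge t(1-q^s)$, we also have $1/\lambda\ge s^{-1}\sum_{j=0}^{s-1}(1+\delta/q)^j$.

For $s=2$, use $1-\lambda^2>1-\lambda\ge\omega/(1+\omega)$ and $\delta/c\ge2\omega$.

For $s\ge3$, the sum gives $1/\lambda\ge1+\omega+\omega^2/3$. The condition $C_0>0$ means $\kappa\delta\chi<\ell$. Hence $c<\lambda\ell$ and $\delta/c>1/\lambda-1$. It thus suffices to show
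$$(1/\lambda-1)\,[2-(1-\lambda)^2]>2\omega .$$
The left side decreases in $\lambda$. At $1/\lambda=1+\omega+\omega^2/3$, the inequality becomes $\omega(3+\omega)^3<2(3+3\omega+\omega^2)^2$, which holds coefficient by coefficient. ∎

### D. Comparison

**Proposition.** If $C_0>0$ and $c\ge\kappa\delta\lambda\chi$, then $\Phi(t,M)\ge\phi_q(t,M)$.

*Proof.* Fix a small $\nu_0>0$. Let $\mathcal B$ be smooth and nondecreasing on $(0,\infty)$, tend to $-\infty$ at $0$, and vanish outside a small neighborhood of $0$.

If $\nu\ge\nu_0$, then $\kappa\le1/\nu_0$ and $\delta\ge\ell\nu_0-C_0$. We can therefore choose that neighborhood so that, wherever $\mathcal B'(C_0)\ne0$,
$$(\kappa\delta\chi)^2=(\ell-\kappa C_0)^2\ge\ell^2-\delta^2=c(\ell+\delta).\tag{15}$$
For $\eta>0$, let $\nu'=1-\nu_0-(1+\eta)^st-M_{22}$ and
$$\varphi=\phi_q+\mathcal B(C_0)+\eta q-\eta M_{11}-L\eta t-\eta/\nu' .$$
Minimize $\Phi-\varphi$ over $(t,M,q)$, subject to $\nu'>0$, $C_0>0$ and $c\ge\kappa\delta\lambda\chi$. The minimum is attained because of the barriers and the estimates
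$$\Phi\ge M_{11}-C(1+\sqrt{M_{11}}),\qquad \phi_q\le M_{11}+C(1+\sqrt{M_{11}})-\ell/\delta-\log\delta .$$

Suppose that it is attained at $t>0$. By Lemma 3, $q$ may be increased, so $\partial_q\varphi\le0$. Put $d_2=d_1-(\ell+\delta)\mathcal B'$. Using $\partial_qC_0=\chi-(\ell+\delta)\chi'$, (14) and (15), we get
$$0\ge\frac{\kappa^2\delta^2\chi}c\,\partial_q\varphi>(\theta-1)d_2 .$$
Hence $\theta<1$ and $d_2>0$. The constraint on $\theta$ is inactive, and $Q'=Q-(\ell+\delta)\mathcal B'E_{22}\succeq0$.

Apply Lemma 2 at fixed $q$. With $\eta_1=\eta/\nu'^2$, it gives
$$\Xi(Q')\ge\Xi(\bar Q)+L\eta+(1+\eta)^s\eta_1,\qquad Q'\preceq\bar Q+\eta E_{11}+\eta_1E_{22} .$$
By monotonicity, the second relation implies $\Xi(Q')\le\Xi(\bar Q)+C(\nu_0)\eta+(1+\eta)^s\eta_1$. This is a contradiction if $L>C(\nu_0)$.

The minimum is therefore attained at $t=0$, where it is at least $-\eta$. Let $\eta\downarrow0$, shrink the support of $\mathcal B$, and let $\nu_0\downarrow0$. ∎

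*Proof of Theorem 1.* Take $\alpha,\beta,\gamma$ from (4), and choose $b$ so that $R=\alpha+\beta$ and $b_0=\gamma+\alpha m$. At $(t,M)=(1,0)$, admissibility gives
$$\ell\ge\delta+\lambda\kappa\delta q^s>\kappa\delta q^s,$$
since $(1-\lambda)\kappa\le(1-q^{s-1})\kappa<1$. Thus $C_0>0$, and the Proposition applies at $(t,0)$ for every $t<1$.

The identity $|b|^2-\alpha^2\delta-\ell(\alpha-a)^2=\gamma^2+2\alpha\beta+\alpha^2q$ turns $S_0$ minus (12) into (1), written in the form (3). Our $\alpha$ is stationary, so it is the minimizer in (12). Therefore $S_0-\phi_q(1,0)=2\Sigma_{\rm RS}(q)$. Let $t\uparrow1$ in Lemma 1. ∎

## VII. The replicon instability

We prove Theorem 2 with the same $q$ and $b$. The response to $K$ diverges at a time $t_c<1$, and this divergence opens a gap at $K=0$.

### A. Localization

Along $M_*(t)=(1-t)\nabla\Xi(Q_*)$ we have $\nabla\phi_q=Q_*$, $C_0>0$ and $\theta<1$. The Proposition therefore applies in a tube $|M-M_*(t)|\le\sigma$. Put
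$$\psi(t,M)=\phi_q(t,M)-e^{L(t-1)}|M-M_*(t)|^2 .$$
Since $\dot M_*=-\nabla\Xi(Q_*)$, a Taylor expansion gives $\partial_t\psi\le\Xi(\nabla\psi)$ in the tube when $L$ is large.

Choose $\vartheta<1$ such that $t_c=1/(\vartheta\,{\rm spr}\,\mathcal L)<1$, and fix $t_2\in(t_c,1)$. Write $k={\rm tr}K$ and $\mathsf H(U)=\frac\vartheta2\Xi''(Q_*)[U,U]$. For small $\sigma$:

- In the tube, $\nabla\psi\succ0$ and $\frac12\Xi''(\nabla\psi)[U,U]\ge\mathsf H(U)$ for all $U\succeq0$, by monotonicity.
- If also $t\le t_2$ and $k\le\sigma$, then $M-K\succ0$ and $\nu>0$.

Comparing $Q_*$ with multiples of the identity shows that
$$C^{-1}U_{11}{\rm tr}\,U\le\mathsf H(U)\le C\,U_{11}{\rm tr}\,U\qquad(U\succeq0).\tag{16}$$
Define
$$w(t,K)=\min_{|M-M_*(t)|\le\sigma}\,[\Phi(t,M,K)-\psi(t,M)]\ge0 .$$
If $w<w_1:=e^{-L}\sigma^2$, the minimizing $M$ is interior.

We will use the following *comparison principle* on intervals $[t',t'']\subset[0,t_2]$. Let $\zeta(t,K)<w_1$ be smooth, nonpositive for $k=\sigma$, and at most $w$ at time $t'$. Suppose that, wherever $\zeta>0$,
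$$\partial_t\zeta\le\mathsf H(U)\quad\text{for all }U\succeq0\text{ with }U\succeq\nabla_K\zeta .\tag{17}$$
Then $\zeta\le w$. Indeed, a negative minimum of $w-\zeta+\eta/(t''-t)$ would contradict Lemma 2.

### B. The initial response

We claim that
$$w(0,K)\ge\tfrac12{\rm tr}(K\Delta K\Delta)-o(k^2).\tag{18}$$
Take $t=0$, and suppose first that $g\perp v$ has Gram matrix $M_*(0)$. Stationarity in $q$ says $c=\delta^2y_1$, so equality in (13) is attained at the optimal $\alpha$. The maximizer is unique because $C_0>0$. At it, $\hat x=b_0v+\alpha z-\kappa g_2$. Hence
$$\langle X\rangle_i=v\,(m,b_0)+g\Delta+o(1).$$
By compactness, the coefficients of $v$ and $g$ change little when the Gram matrix of $(v,g)$ and the parameters change little.

Write $g^i=\mathsf z\sqrt{2K}$, with $\mathsf z$ a standard Gaussian matrix divided by $\sqrt N$. On bounded sets, $N^{-1}\log Z_i$ varies by $O(\sqrt k)$ with $\mathsf z$. Under the tilted law, the Gram matrix of $(v,g^0,\mathsf z)$ therefore stays within $o(1)$ of its untilted value as $k\to0$.

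By symmetry, the tilted mean of $\langle X\rangle_i$ lies in the span of $v$ and $g^0$. Keeping only the component orthogonal to this span in the covariance $Q^+-Q^-$, we obtain
$$\nabla_K\Phi\succeq\Delta K\Delta-o(k)I\qquad\text{as }(M,K)\to(M_*(0),0).$$
Integrating from $0$ to $K$ gives the bound in (18) for $|M-M_*(0)|\le Ck$. For the other $M$, the penalty in $\psi$ already exceeds it.

### C. Divergence of the response

For $t<t_c$, let
$$\mathcal G_tK=\sum_{n\ge0}(\vartheta t)^n\mathcal L^n(\Delta K\Delta).$$
This operator is self-adjoint and preserves positivity, and $\partial_t\frac12{\rm tr}(K\mathcal G_tK)=\mathsf H(\mathcal G_tK)$. Fix $t_1<t_c$. On $[0,t_1]$ take
$$\zeta=\tfrac12{\rm tr}(K\mathcal G_tK)-\Pi,\qquad \Pi=e^{L'(t-1)}(k^2+L''k^3).$$

Where $\zeta>0$, we have $\Pi\le Ck^2$ and $\nabla_K\zeta\succeq\mathcal G_tK-(3\Pi/k)I$. Every $U$ in (17) then satisfies $\mathsf H(U)\ge\mathsf H(\mathcal G_tK)-C\Pi$. This follows from (16) when ${\rm tr}\,U\ge C'k$ with $C'$ large, and from monotonicity otherwise.

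The constants do not depend on $L'$ or $L''$, so (17) holds for large $L'$. By (18), the other conditions of the comparison principle hold for large $L''$. Hence $w\ge\zeta$.

Since $\mathcal L^2$ maps nonzero positive semidefinite matrices to positive definite ones, ${\rm tr}(K\mathcal G_{t_1}K)/k^2\to\infty$ uniformly in $K$ as $t_1\uparrow t_c$. For every $A_0$ there is thus a $t_1<t_c$ such that $w(t_1,K)\ge A_0k^2$ for small $k$.

### D. Opening of the gap

Let $c_0=\min(1/64,\mathsf H(I)/4)$, and take $A_0>1/(4c_0(t_2-t_c))$. On $[t_1,t_2]$, use
$$\zeta=\eta k-(1+t)k^2+\eta^2\Big[c_0(t-t_1)-\frac1{4A_0}\Big].$$
For small $\eta$, the initial and boundary conditions hold.

If $k\ge\eta/8$, then $\partial_t\zeta=c_0\eta^2-k^2\le0$. Otherwise $\nabla_K\zeta\succeq\eta I/2$, and so $\mathsf H(U)\ge c_0\eta^2$. Thus (17) holds, and $w(t_2,0)\ge w_0$ for some $w_0\in(0,w_1)$.

Finally, set $K=0$ and minimize $\Phi-\psi+\eta t+\eta/\nu$ over the part of the tube with $t\ge t_2$. A value below $w_0$ can only occur at $t>t_2$ and $|M-M_*|<\sigma$. Since $\nabla\psi\succeq0$, Lemma 2 and monotonicity exclude this, as in Section VI D.

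Hence $\Phi(t,0)\ge\psi(t,0)+w_0$ for $t$ near $1$. Lemma 1 gives $2\Sigma\le2\Sigma_{\rm RS}(q)-w_0$. ∎

## VIII. Where replica symmetry fails

### A. Near the trivialization transition

We prove Theorem 3. For small $\xi>0$ and $z\in[2.1,3.5]$, choose
$$q_*=1-\frac{2\xi}{s-1},\qquad B-A=3\xi,\qquad 1-AB=z\xi^2,\qquad A>0 .$$
Up to errors $O(\xi^2)$,
$$\Lambda=1+\xi,\qquad \lambda=1-\xi,\qquad \tau_2=\xi,\qquad \int_0^1\tau=\frac12-\frac\xi6 .$$
Let $D$ be the small root of (7), so that $D\sim z^2\xi^2/8$. Define $m>0$ by $\Sigma'_{\rm RS}=0$ in (5), and $h>0$ and $\mu$ by the third and first equations of (2). The second equation of (2) then follows from (7).

These parameters tend to the trivialization point as $\xi\to0$, and $\theta\le\lambda/B^2<1$. Use (6), (8) and $\log\Lambda-2\frac{\Lambda-1}{\Lambda+1}\sim\xi^3/12$. The result is
$$1-\frac{\mu^2}{4s}\sim(z-1)\xi^2,\qquad \frac{2\Sigma_{\rm RS}(q_*)}{\xi^3}\to\frac13-\frac{(z-4)^2}8,\qquad \frac{\mathcal R}{\xi^3}\to-\frac{(z-4)^2}4 .\tag{19}$$
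Thus Theorem 2 applies to the whole family, which consists of saddles. The RS complexity is negative at $z=2.1$ and positive at $z=3.5$.

We next show that $q_*$ is the only admissible stationary point. With $\omega=(s-1)\delta/(2q)$, the bound $\tau_{j+1}\le\omega\tau_j$ gives $\lambda\ge1-\omega$. Hence $s\delta+q\lambda^2>1$ for every $q<1$. Admissibility means $s\delta+q\lambda^2\le s(1-m^2)$, and the right side tends to $1$. So all admissible $q$ tend to $1$.

Now vary $q$ at fixed $(m,h,\mu)$. Let
$$\Gamma=\frac{\kappa q(q^{s-1}-\lambda^2)}{(1+\lambda)(1+\kappa\delta\lambda)} .$$
This is $O(\delta)$, and it is nonnegative by the inequality of arithmetic and geometric means. Differentiating $\mu=V/(q^s\kappa\delta)+\Lambda(hm+V)/q$ gives
$$\sqrt{\kappa\delta}\,V'=\frac{\lambda(A+B)}{1+\lambda}-\Gamma(B-\lambda A).$$
Then (5) yields
$$\kappa\delta\Big(\frac D\kappa\Big)'=\frac{(A-\lambda B)^2+\lambda\Theta}{(1+\lambda)^2}+2\Gamma A(B-\lambda A),\tag{20}$$
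$$(2\delta^2\Sigma_{\rm RS}')'=\frac{1-\lambda}{1+\lambda}\Theta+2D(\lambda-\lambda^2-\tau_2)+2\Gamma(B-\lambda A)^2 .\tag{21}$$

Put $\xi'=(s-1)\delta/2$ and $\bar\xi=\xi+\xi'$. The ratio of the first two equations of (2) gives $B-A=4\xi-\xi'+O(\bar\xi^2)$. By (6),
$$\Theta=4(z-2)\xi^2+4(\xi'-\xi)^2+O(\bar\xi^3),$$
which is at least a positive multiple of $\bar\xi^2$. Integrating (20) from $q_*$ gives $D/\kappa=O(\bar\xi^3)$. The middle term of (21) is therefore $O(\xi'\bar\xi^3)$, and (21) is positive for $q$ near $1$.

So $q_*$ is the unique admissible stationary point, and it is a nondegenerate minimum. Since $\delta^2\Sigma'_{\rm RS}$ extends smoothly to $q=1$, these properties persist for nearby parameters.

Finally, let $z_0$ be the largest zero of $\Sigma_{\rm RS}(q_*)$ in $[2.1,3.5]$. By Section VII, the bound of Lemma 1 is negative there for some $t<1$. By continuity it is negative in a neighborhood of these parameters. That neighborhood contains members of the family with $z>z_0$, where $\Sigma_{\rm RS}(q_*)>0$. ∎

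### B. On the spiked tensor case

For $p=3$, the failure also occurs at weak signal, far from the threshold. At $h=\mu=0$, the stationarity condition is $m^2=q-2q^3/(1+q)^2$. The right side is strictly increasing, so there is at most one stationary point in all of $[0,1)$. At that point,
$$\mathcal R=1-\frac{6q^2}{(1+q)^2},\qquad 2\Sigma_{\rm RS}=\log\frac2{1+q}-\frac{q^2}{(1+q)^2} .$$
The replicon factor changes sign at $m^2=2/(3\sqrt6-3)\approx0.46$, where $2\Sigma_{\rm RS}=\log(2-2/\sqrt6)-1/6>0$.

Fix $m^2$ slightly above this value, and take $\mu\ne0$ small. Then $V\neq0$, so (9) is strict and $\theta<1$. These conditions, and the uniqueness of the stationary point, persist for small $h$. By Theorem 2, the RS formula overcounts at these parameters for every sufficiently small signal strength $r$.

## IX. Where replica symmetry holds

We prove Theorem 4. The upper bound is Theorem 1. For the lower bound, we construct a center $y$ and count stationary points around it.

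### A. The center

Let $W_{-1}=0$, $W_0=\mathbb Rv$ and $W_{j+1}=W_j+T({\rm Sym}^sW_j)$. On ${\rm Sym}^sW_j\ominus{\rm Sym}^sW_{j-1}$, define $\mathcal U=P_{W_j}^\perp T$.

Given $T$ on ${\rm Sym}^sW_{j-1}$, the components of $T$ with at least two indices orthogonal to $W_{j-1}$ are fresh Gaussians. Two consequences hold in probability, for fixed $j$ and $N\to\infty$. First, $\mathcal U$ is asymptotically an isometry with range orthogonal to $v$. Second,
$$H(x)=x\cdot\mathcal U(x^{\otimes s})+o(1)\qquad\text{on bounded subsets of }W_j .\tag{22}$$
To obtain (22), expand $x$ along the spaces $W_i\ominus W_{i-1}$. The terms in which the highest index occurs twice or more are negligible.

Writing symmetric tensors as products, start from $(y_0,\tilde y_0)=(mv,\gamma v)$ and iterate
$$y_{j+1}=mv+\delta\,\mathcal U(p\alpha y_j^s+s\tilde y_jy_j^{s-1}),\qquad \tilde y_{j+1}=\gamma v-\kappa\,\mathcal U(y_j^s).$$
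By induction, the increments are asymptotically orthogonal. The limiting Gram matrices $Q_j$ of $(y_j,\alpha y_j+\tilde y_j)$ follow the recursion associated with (10), and they increase to a limit $Q_\infty\preceq Q_*$. Monotonicity gives $Q_*-Q_\infty\preceq\mathcal L(Q_*-Q_\infty)$. Since $\mathcal R>0$, this forces $Q_\infty=Q_*$.

Fix a large $j$, and write $(y,\tilde y)=(y_j,\tilde y_j)$. Errors that vanish as $j\to\infty$ are omitted from now on. Differentiating (22) gives
$$F(y)=\mathcal U(y^s)+s\delta q^{s-1}\big[\tilde y+(p\alpha+(s-1)\beta/q)\,y\big].\tag{23}$$

### B. The first moment

Condition on $T$ restricted to ${\rm Sym}^sW$, where $W=W_{j+1}$. This determines $W_+=W_{j+2}$. The remaining randomness $\tilde H$ is the part of $H$ of degree at least two in $P_W^\perp x$. Put $\tilde F=\nabla\tilde H$.

Restrict to $|P_{W_+}x-y|\le e^{-\sqrt N}$. Up to errors of this order, $x=y+z$ with $z\perp W_+$ and $|z|^2=\delta$, and $F(x)=F(y)+\tilde F(x)$.

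Let $\mathcal N'$ count the stationary points in this set that satisfy the following conditions, for a small $\eta'$:

- The energy density is within $\eta'$ of $\epsilon$.
- The Hessian determinant has modulus $e^{N(\Omega+o_{\eta'}(1))}$, and the inverse Hessian has norm at most $N^C$.
- $\|T\|\le N$.

Given the gradient at $x$, the last two conditions hold with probability tending to one. Indeed, the Hessian is a shifted GOE block with a border of bounded width. For the block, the claims follow from the semicircle law and the bounded mean density of eigenvalues. The border is an independent nondegenerate Gaussian. The determinant of the Schur complement is a polynomial $\mathsf p$ of fixed degree in the border, with $\|\mathsf p\|_2\ge N^{-C}$. It is bounded below by the Carbery–Wright inequality $\mathbb P(|\mathsf p|\le a\|\mathsf p\|_2)\le Ca^{1/\deg\mathsf p}$ [19].

Put $\mathsf E(x)=(\alpha x+\tilde y)\cdot\tilde F(x)$. For $z\cdot z'=\delta u$, its covariance is $G(u)/N$. Differentiating the covariance of $\tilde H$ and using (4) and (23), we find
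$$N\,{\rm Cov}(\tilde F(x),\mathsf E(x))=\mu x+\tilde y/\kappa-s\delta q^{s-1}\big[\tilde y+(p\alpha+(s-1)\beta/q)y\big]=\mu x-hv-F(y).$$
The right side is the value that $\tilde F(x)$ must take. Its Gaussian cost is therefore $NG(1)/2$, and $\mathsf E=G(1)$ at the counted points.

All but boundedly many components of $\tilde F$ have variance $1/(\kappa N)$. Kac–Rice and (8) give $\mathbb E\mathcal N'\ge e^{N(\Sigma_{\rm RS}-\eta'')}$, where $\eta''\to0$ as $j\to\infty$ and $\eta'\to0$.

### C. The second moment

Distinct counted points are at least $N^{-C}$ apart. At such distances, and for $u\ge-1/2$, the joint covariance of their gradients has smallest eigenvalue at least $N^{-C'}$. This is because the parts of $\tilde H$ of degrees $p$ and $p-1$ in $z$ already make it nondegenerate for $|u|<1$, and it depends algebraically on $u$.

The gradient components orthogonal to $W_+$, $z$ and $z'$ have correlation $\tau(u)$. Together with the volume of pairs, they give the logarithm in $\Psi$.

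For the remaining components, let $\mathsf T=\sqrt{\kappa/\delta}\,(z'-uz)\cdot\tilde F(x)$, and define $\mathsf T'$ symmetrically. We keep only the constraints $\mathsf E+\mathsf E'=2G(1)$ and $\mathsf T+\mathsf T'=0$. We have
$$N{\rm Var}(\mathsf T+\mathsf T')=2(1-u^2)[1-u\tau+(1-u^2)\tau'],$$
$$N{\rm Cov}(\mathsf T+\mathsf T',\mathsf E+\mathsf E')=2(1-u^2)(B\tau+Au\tau').$$
The cost is thus at least $NG(1)^2/(G(1)+\hat G(u))$. The expected number of pairs at overlap $u$ is at most $e^{N(2\Sigma_{\rm RS}+\Psi(u)+\eta'')}$.

In any finite family of unit vectors, a fraction at least $\eta'/(1+\eta')$ of the ordered pairs has overlap at least $-\eta'$. We may therefore restrict to $u\ge-\eta'$. The diagonal is harmless because $\Sigma_{\rm RS}>0$.

After enlarging $\eta''$, the Paley–Zygmund inequality gives
$$\mathbb P\big(\mathcal N'\ge\tfrac12e^{N(\Sigma_{\rm RS}-\eta'')}\big)\ge e^{-CN\eta''}.$$
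Since $\eta''$ is arbitrary, $\Sigma\ge\Sigma_{\rm RS}$.

### D. Near the equator

Fix $|\mu|<2\sqrt s$ and let $(m,h)\to0$. For $q\in[m^2/2,2m^2]$, equations (2) show that $qA^2$, $qB^2$ and $D$ tend to zero, that $B+sA\to\mu$, and that $\lambda=O(q)$.

By (5), there is a stationary point in this interval, and $\mathcal R\to1$ there. The bracket in (7) tends to $1$, while $AB<1$ by (6). Hence $D>0$.

Put $P=\sum_{i=0}^{s-1}u^{2i}$ and $o=u^{s-1}$. Then $\Psi/u^2$ converges uniformly on $(0,1)$ to $\Psi_0/u^2$, where
$$\Psi_0=-\frac12\log P+\frac{\mu^2}p\,\frac{o\,(P-1)}{(1+o)(P+so)}$$
is the pair function of the pure model [9].

We have $so\le P\le s$. The inequality $4so(P+1)\le p(1+o)(P+so)$ is linear in $P$ and holds at both ends of this range. Hence
$$\Psi_0\le\frac{P-1}{P+1}-\frac12\log P<0\qquad\text{on }(0,1].$$
Also $\Psi_0/u^2\to-1/2$ as $u\to0$, and $\Sigma_{\rm RS}\to-\Psi_0(1)>0$. All the hypotheses of Theorem 4 therefore hold for small $m$ and $h$. ∎

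## X. Discussion and conclusion

At admissible overlaps, the formula of [1] is a rigorous upper bound on the number of stationary points. It equals the replica limit for saddles near the equator, but it is not exact in general. For every $p$ it overcounts in an open region near the trivialization transition, and it can predict saddles that do not exist. The failures found here concern saddles of extensive index, so they do not contradict the description of the local minima in [1].

Two questions remain open. We have not computed $\Sigma$ in the unstable region, where the hierarchical ansatz of [3] is the natural candidate. Also, our upper bounds hold with probability exponentially close to one, whereas the proof of Theorem 4 produces the matching number of points with probability $e^{-o(N)}$. This determines the $n\to0$ limit, but we have not proved that lower bound with probability tending to one.

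## Appendix: Proof of Lemma 2

**Perturbation.** We follow the contact-point method of [12]. We may assume that the minimum is strict. Let
$$\omega^{12}=\tfrac14\big(x^1\cdot x^2+3\cdot\mathbf 1\{i^1=i^2\}\big).$$
This overlap determines both $x^1\cdot x^2$ and whether the labels agree.

Add $N^{2/5}\sum_{j\le J}u_j\mathsf G_j(x,i)$ to $\log\mathcal W_i$, where the $\mathsf G_j$ are independent centered Gaussian processes with covariances $(\omega^{12})^j$. Each is the sum of a shared process and of independent processes attached to the labels. So (11) remains valid, and $\Phi_N$ changes by $o(1)$.

The function $\Phi_N-\varphi+\sum_j(u_j-1)^2$ has minimizers, over a fixed neighborhood, that converge to the given point with all $u_j=1$. At such a minimizer, the convex function $u_j\mapsto N^{-1}\mathbb E\log Z$ is touched from above by a parabola of bounded curvature. This gives $\mathbb E\langle(\mathsf G_j-\langle\mathsf G_j\rangle)^2\rangle\le CN^{1/5}$.

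The Gaussian Poincaré inequality and the facts in Section V A give ${\rm Var}\log Z\le CN$. Convexity and difference quotients with step $N^{-1/4}$ then yield $\mathbb E|\langle\mathsf G_j\rangle-\mathbb E\langle\mathsf G_j\rangle|\le CN^{7/20}$. Both fluctuations are $o(N^{2/5})$.

Integrate by parts in $\mathsf G_j$. Then let $N\to\infty$ and $J\to\infty$ along subsequences. We obtain a bounded exchangeable array $(\omega^{ll'},Q^{ll'})$ that satisfies the Ghirlanda–Guerra identities. Precisely, given all entries with $l,l'\le n$, the law of $\omega^{1,n+1}$ is
$$\frac1n{\rm Law}(\omega^{12})+\frac1n\sum_{l=2}^n\delta_{\omega^{1l}} .\tag{24}$$
By Panchenko's theorem [13], a Gram array with this property is ultrametric: $\omega^{23}\ge\min(\omega^{12},\omega^{13})$ almost surely.

**Duplication.** This step adapts an argument of [14]. Divide the range of $\omega$ into cells of length at most $\sigma$, each of which determines whether the labels agree. For a cell $I$ of positive probability, let $Q_I=\mathbb E[Q^{12}\mid\omega^{12}\in I]$. This matrix is symmetric.

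Consider the events $\{\omega^{l,n+1}\ge u\}$, where $l\le n$ and $u$ is the endpoint of a cell. By ultrametricity, they are nested or disjoint, in a pattern fixed by the cells of the first $n$ replicas. By (24), their conditional probabilities also depend only on those cells. Conditioning on all cells among $n$ replicas therefore gives $Q^{12}$ the same law as conditioning on its own cell.

By (24), the following two patterns have positive probability for every $n$:

1. There are $n$ replicas with all mutual overlaps in $I$.
2. There are two groups of $n$ replicas, with overlaps in $I'$ inside each group and in a lower cell $I$ between the groups.

Let $n\to\infty$. The Gram matrix of the group average of $X$ in the first pattern gives $Q_I\succeq0$. That of the difference of the two group averages in the second gives $Q_{I'}\succeq Q_I$.

In the first pattern, $n^{-1}\sum_l\hat x^l(x^l)^{\sf T}$ differs from the product of the averages by $O(\sqrt{\sigma+1/n})$ in Hilbert–Schmidt norm. Taking the trace of its square and using Jensen's inequality gives
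$$\mathbb E[Q^{12}_{12}Q^{12}_{21}\mid I]\ge(Q_I)_{12}^2-C\sqrt\sigma .$$
Since $Q^{12}_{11}$ is constant on $I$ up to $4\sigma$, it follows that $\mathbb E[\Xi(Q^{12})\mid I]\ge\Xi(Q_I)-C\sqrt\sigma$.

**Conclusion.** Let $\mathsf Q$ be a random matrix with values in an increasing chain of positive semidefinite matrices, and let $\mathsf Q'$ be an independent copy. Then $(\mathsf Q-\mathsf Q')\otimes(\mathsf Q^{\otimes j}-\mathsf Q'^{\otimes j})\succeq0$. By induction on $j$, this gives $\mathbb E\mathsf Q^{\otimes p}\succeq(\mathbb E\mathsf Q)^{\otimes p}$.

Apply this to $Q_I$, separately for equal and for distinct labels, and let $\sigma\to0$. We get
$$\mathbb E\,\Xi(Q^{12})\ge\tfrac12\Xi(Q^+)+\tfrac12\Xi(Q^-),\qquad 0\preceq Q^-\preceq Q^+ .$$
Write $Q^\pm=\bar Q\pm U$. By monotonicity, all even Taylor terms are nonnegative, so the right side is at least $\Xi(\bar Q)+\frac12\Xi''(\bar Q)[U,U]$.

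At the minimizer, $t$ can be varied in both directions. A positive semidefinite matrix can be added to $M$, or to both $M$ and $K$. If $M-K\succ0$, then $M$ can be varied freely. The corresponding first-order conditions and (11) give the lemma. The same proof applies with $K$ frozen at zero, and then $|\hat x|\le|b|+C/\nu$. ∎
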